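# Sharp exponents for clique covers of graphs with no induced $K_{s,t}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Scott, Seymour and Thomassé proved that the edges of an $n$-vertex graph with no induced $K_{t,t}$ can be covered by $O(n^{2-1/(2t)})$ cliques. We prove that $O(n^{2-1/t})$ cliques suffice, even if only $K_{t+1,t}$ is excluded. This matches the Kővári–Sós–Turán bound. We also improve their bounds for the more unbalanced graphs $K_{s,t}$. In particular, the extremal number of cliques is $n^{2-2/(s-1)+o(1)}$ whenever $s\ge 2t+3$, and for graphs with no stable set of size $s$.

## 1. Introduction

For $s\ge t\ge0$, let $f_{s,t}(n)$ be the least number such that the edges of every $n$-vertex graph with no induced $K_{s,t}$ can be covered by that many cliques. Here $K_{s,0}$ is a stable set of size $s$. The function $f_{s,t}(n)$ is nondecreasing in $s$ and $t$.

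### Previous results

Nguyen, Scott, Seymour and Thomassé [11] proved:

- $f_{s,t}(n)=O(n^{2-1/(s+t)})$ for $s\ge3$ and $t\ge2$;
- $f_{s,0}(n)\le f_{s,1}(n)=O\big(n^{2-1/(s-1)}(\log n)^{-(s-2)/(s-1)}\big)$ for $s\ge3$;
- $f_{2,2}(n)=\Theta(n^{3/2})$ and $f_{3,2}(n)=O(n^{3/2}\sqrt{\log n})$.

To my knowledge these are the best previous upper bounds, except that $f_{3,1}(n)=O(n)$ by Javadi and Hajebi [8] together with Charbit et al. [5].

There are two known lower bounds. A largest bipartite subgraph of an extremal graph with no $K_{s,t}$ subgraph gives
$$f_{s,t}(n)\ge \tfrac12\,\mathrm{ex}(n,K_{s,t}).\tag{1}$$

For the second, Bradač [3] proved that $R(s,k)=\Omega(k^{s-1}/(\log k)^{2s-4})$ for fixed $s\ge3$. So there are graphs on $\lfloor n/2\rfloor$ vertices with no stable $s$-set and with clique number $O(n^{1/(s-1)}\log^2n)$. Join two copies completely, as in [11], and count the edges between them. This gives
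$$f_{s,t}(n)\ge f_{s,0}(n)=\Omega\big(n^{2-2/(s-1)}/\log^4n\big).\tag{2}$$

### New results

**Theorem 1.** For every $t\ge2$,
$$f_{t,t}(n)\le f_{t+1,t}(n)=O(n^{2-1/t}).$$

**Theorem 2.** Let $t\ge0$ and $s\ge\max\{4,t+2\}$. Then
$$f_{s,t}(n)=O(n^{2-1/q}\log n),\qquad\text{where } q=\max\Big\{\frac{s-1}2,\ t+1-\frac{2}{s-t+1}\Big\}.$$

These theorems at least double the saving in the exponent of the two general bounds of [11]. By (1), any improvement in the order of Theorem 1 would improve the Kővári–Sós–Turán theorem. Combining the theorems with (1), (2) and the bounds $\mathrm{ex}(n,K_{t,t})=\Omega(n^{2-1/t})$ for $t=2,3$ [4] gives the following.

**Corollary 3.**

(a) $f_{3,2}(n)=\Theta(n^{3/2})$, and both $f_{3,3}(n)$ and $f_{4,3}(n)$ are $\Theta(n^{5/3})$.

(b) Suppose that $s\ge4$, and that $t\le1$ or $s\ge2t+3$. Then $f_{s,t}(n)$ equals $n^{2-2/(s-1)}$ up to polylogarithmic factors.

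For $t\ge2$ and $t+2\le s\le2t+2$, Theorem 2 has $t<q<t+1$. I do not know whether $q=t$, or $q=t+\frac12$ when $s=2t+2$, can be attained in this range.

## 2. Preliminaries

Throughout, $t\ge1$, $r=s-1\ge t$, and $G$ has no induced $K_{s,t}$. Implied constants may depend on $s$ and $t$. Unless another graph is named, adjacency, cliques and stable sets refer to $G$. We write $\alpha(U)$ and $\omega(U)$ for the stability and clique numbers of $G[U]$.

For a set or tuple $X$, let $N_H(X)$ be its *common* neighbourhood in a graph $H$. A vertex $v$ *misses* $w$ if $w\notin N_G(v)$; in particular, $v$ misses itself. A *stable tuple* has distinct, pairwise nonadjacent entries.

Call $U$ **compact** if $\alpha(U)\le r$. Thus $N_G(X)$ is compact for every stable $t$-set $X$.

We use the elementary Ramsey bound, valid in every graph:
$$\alpha(U)\le j\ \text{ and }\ \omega(U)\le m\quad\Longrightarrow\quad |U|\le m+\dots+m^j\le jm^j.\tag{3}$$
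To prove it, take a maximal clique and apply induction on $j$ to the non-neighbours of each of its vertices.

The letter $H$ denotes a subgraph of $G$, to be thought of as the uncovered edges. Let $m=m(H)$ be the largest size of a clique of $G$ contained in some $N_H(v)$. Adding $v$ to this clique shows that *some clique covers at least $m$ edges of $H$*.

### Balanced subgraphs

Let $q>1$. In the spirit of [6], call $H$ *$q$-balanced* if it has an edge and $e_H(U)/|U|^{2-1/q}$ is maximised at $U=V(H)$. Passing to a maximising set makes $H$ balanced without decreasing $e(H)/|V(H)|^{2-1/q}$. When we do this, we also restrict $G$ to $V(H)$.

A $q$-balanced graph $H$ on $n$ vertices has the following properties.

- **(B1)** Its minimum degree is at least $e(H)/n$.
- **(B2)** A set $Z$ of $\gamma n$ vertices meets at most $4\gamma^{1-1/q}e(H)$ edges.
- **(B3)** Given disjoint sets of size at most $\gamma n$, at most $\gamma^{1-1/q}e(H)$ edges lie inside one of the sets.

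Indeed, $e_H(U)\le(|U|/n)^{2-1/q}e(H)$ for all $U$. For (B1), apply this to the complement of a vertex. For (B3), sum it over the given sets. For (B2), split $V(H)\setminus Z$ into at most $1/\gamma$ parts of size at most $|Z|$, and apply it to the union of $Z$ with each part.

### Finding compact sets

**Lemma 4.**

(a) If $\alpha(U)\le k$, then $U$ is a union of at most $2^k+k$ compact sets.

(b) If $U$ spans at least $\gamma|U|^2$ edges of $G$, where $\gamma>0$, then $U$ has a compact subset of size $\Omega_\gamma(|U|)$.

*Proof.* (a) This follows the argument of [11, Lemma 2.3]. Let $I$ be a maximum stable set of $U$. Classify the vertices of $U\setminus I$ by their neighbourhood $T$ in $I$. If $|T|\ge t$, the class is compact. If $|T|<t$, the maximality of $|I|$ shows that the class has stability number at most $|T|\le r$. Cover $I$ by singletons.

(b) Let $N=|U|$ and $k=\lceil 2t/\gamma\rceil$. Choose a nonempty $U'\subseteq U$ inducing minimum degree at least $\gamma N$. If $\alpha(U')<k$, apply (a).

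Otherwise a stable $k$-set $I\subseteq U'$ sends at least $k\gamma N$ edges to $U$. Vertices with fewer than $t$ neighbours in $I$ receive at most $tN\le k\gamma N/2$ of these edges. So at least $\gamma N/2$ vertices have at least $t$ neighbours in $I$. Some $t$-subset of $I$ therefore has $\Omega_\gamma(N)$ common neighbours in $U$. ∎

The next lemma is a Kővári–Sós–Turán count restricted to stable tuples, as in [9].

**Lemma 5.** Let $H\subseteq G$ have $n$ vertices and minimum degree at least $pn>0$. Then one of the following holds:

(i) some $N_H(v)$ contains a compact set of size $\Omega(pn)$;

(ii) $\sum_Y|N_H(Y)|\ge\frac12p^tn^{t+1}$, where $Y$ ranges over the stable $t$-tuples in $V(H)$.

In either case, $p^tn=O(m^r)$.

*Proof.* If $pn<2t^2$, then (i) is trivial. If some $H$-neighbourhood of size $d$ spans at least $d^2/(4t^2)$ edges of $G$, then (i) follows from Lemma 4(b).

Otherwise, two independent uniform vertices of any $H$-neighbourhood are equal or adjacent with probability at most $1/t^2$. So at least half of the $t$-tuples in each $H$-neighbourhood are stable, which gives (ii).

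In either case, some $H$-neighbourhood contains a compact set of size $\Omega(p^tn)$. Now apply (3). ∎

## 3. Proof of Theorem 1

In this section $r=t\ge2$.

**Proposition 6.** There are $\varepsilon>0$ and $M_0$, depending only on $t$, with the following property. If $H\subseteq G$ has $n$ vertices and $Mn^{2-1/t}$ edges, where $M\ge M_0$, then some clique covers at least $M^{1+\varepsilon}$ edges of $H$.

Theorem 1 follows by choosing cliques greedily. While the number of uncovered edges lies between $2^iM_0n^{2-1/t}$ and twice that, we use $O(1+2^{-i\varepsilon}n^{2-1/t})$ cliques. Sum this over the $O(\log n)$ relevant values $i\ge0$, and cover the last $M_0n^{2-1/t}$ edges individually.

*Proof of Proposition 6.* Take $\varepsilon$ small and then $M_0$ large. Constants in $O(\varepsilon)$ depend only on $t$. We may assume that $H$ is $t$-balanced and that $m\le M^{1+\varepsilon}$. Write $e(H)=pn^2$, so that $p^tn=M^t$.

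**Step 1.** *There are a compact set $W$ with $\omega(W)\le m$ and a set $B$ of at least $M^{1-O(\varepsilon)}$ vertices, each with at least $M^{t-O(\varepsilon)}$ $H$-neighbours in $W$.*

By (B1), Lemma 5 applies. Suppose that (i) holds, and let $W$ be the set it provides. Then $|W|=\Omega(pn)=\Omega(M^t)$, while $|W|\le tm^t$ by (3). Hence
$$p\ge p^{t-1}=M^t/(pn)\ge M^{-O(\varepsilon)}.$$
By (B1), at least $pn/2\ge M^t/2$ vertices have at least $p|W|/2$ $H$-neighbours in $W$. Take these vertices as $B$.

Now suppose that (ii) holds. Call a stable $t$-tuple $Y=(y_1,\dots,y_t)$ *good* if $|N_H(Y)|\ge M^t/4$. Every stable $t$-tuple has $|N_H(Y)|\le tm^t$, so there are at least $n^tM^{-O(\varepsilon)}$ good tuples.

If $\omega(Z)\le m$ and $|Z|\ge4m$, then at least half of the vertices of $Z$ are nonadjacent to at least $|Z|/(4m)$ other vertices of $Z$. Otherwise a greedy choice would give a clique larger than $m$. Applying this repeatedly shows that, for each good $Y$, the set $N_H(Y)$ contains at least
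$$M^{t+(t-1)+\dots+1-O(\varepsilon)}$$
stable $t$-tuples $X$. Consider all these pairs $(X,Y)$.

Given $X,y_1,\dots,y_i$, the possible vertices $y_{i+1}$ lie in $N_H(X)$ and form a set of stability number at most $t-i$. By (3), there are at most $tm^{t-i}$ of them. So at most $n^tM^{t+\dots+2+O(\varepsilon)}$ tuples $(X,y_1,\dots,y_{t-1})$ occur. One of them therefore has a set $B$ of at least $M^{1-O(\varepsilon)}$ completions $y_t$.

Put $W=N_H(y_1)\cap N_G(X)$. This set is compact, and $\omega(W)\le m$. For each $y_t\in B$, the set $N_H(Y)$ is compact and contains $X$. By (3), each vertex of $X$ misses $O(m^{t-1})$ of its vertices. Hence
$$|N_H(y_t)\cap W|\ge M^t/4-O(m^{t-1})\ge M^t/8.$$

**Step 2.** *Every $y\in B$ misses only $O(m^{t-1})$ vertices of $W$.*

By (3), there is a stable $t$-set $X_y\subseteq W\cap N_G(y)$. Each of its vertices misses $O(m^{t-1})$ vertices of $W$. The other vertices of $W$ lie in the compact set $N_G(X_y)$, which contains $y$. Among them, those distinct from and nonadjacent to $y$ have stability number at most $t-1$. By (3), they number $O(m^{t-1})$.

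**Step 3.** *Construction of the clique.*

By Step 2 and (3), any $t+1$ vertices of $B$ have a stable $t$-set of common neighbours in $W$. So $B$ is compact, and by (3) it contains a clique $P$ of size $\lceil M^{1/(2t)}\rceil$.

Since $|W|\le tm^t$, at least $M^{t-O(\varepsilon)}$ vertices of $W$ have at least $|P|M^{-O(\varepsilon)}$ $H$-neighbours in $P$. By Step 2, all but $O(|P|m^{t-1})$ of these are adjacent to all of $P$. Among the remaining vertices, (3) gives a clique $Q$ of size $M^{1-O(\varepsilon)}$.

The clique $P\cup Q$ covers at least $M^{1+1/(2t)-O(\varepsilon)}\ge M^{1+\varepsilon}$ edges of $H$. ∎

## 4. Graphs of bounded stability number

The main tool for Theorem 2 is an inequality of Ramsey–Turán type; see [2] for related density results. Its proof uses the Motzkin–Straus inequality [10]: if a graph has stability number at most $a$, and $w\ge0$ is a weighting of its vertices, then
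$$\Big(\sum_xw(x)\Big)^2\le a\Big(\sum_xw(x)^2+\sum_x\sum_{x'\in N(x)}w(x)w(x')\Big).$$

**Lemma 7.** Let $k\ge1$ and $a\ge b\ge1$ be integers. Let $F$ be a graph with no $K_{k+1}$, and let $A,B\subseteq V(F)$, not necessarily disjoint. Suppose that

- $F[N_F(y)\cap A]$ has stability number at most $a$ for all $y\in B$;
- $F[N_F(x)\cap B]$ has stability number at most $b$ for all $x\in A$.

Then
$$\sum_{x\in A}|N_F(x)\cap B|^k\le\binom k2a^{k-1}b\,|B|^{k-1}.$$
Consequently, the number $e_F(A,B)$ of $F$-adjacent pairs in $A\times B$ satisfies
$$e_F(A,B)\le 2a\,(|A||B|)^{1-1/k}.\tag{4}$$

*Proof.* We use induction on $k$. For $k=1$ the graph has no edges, so let $k\ge2$. Put
$$d(x)=|N_F(x)\cap B|,\qquad d(x,x')=|N_F(\{x,x'\})\cap B|,$$
and
$$\Sigma=\sum_{x\in A}d(x)^k=\sum_{Y\in B^{k-1}}\ \sum_{x\in A\cap N_F(Y)}d(x).$$
Apply Cauchy–Schwarz to the outer sum, and then Motzkin–Straus to each set $A\cap N_F(Y)$. This gives
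$$\Sigma^2\le a|B|^{k-1}\Big(\sum_{x\in A}d(x)^{k+1}+\sum_{x\in A}\ \sum_{x'\in A\cap N_F(x)}d(x)d(x')\,d(x,x')^{k-1}\Big).$$
The double sum is symmetric in $x$ and $x'$, and $2d(x)d(x')\le d(x)^2+d(x')^2$. Hence
$$\Sigma^2\le a|B|^{k-1}\sum_{x\in A}d(x)^2\Big(d(x)^{k-1}+\sum_{x'\in A\cap N_F(x)}d(x,x')^{k-1}\Big).$$

The graph $F[N_F(x)]$ has no $K_k$. By induction, the innermost sum is at most $\binom{k-1}2a^{k-2}b\,d(x)^{k-2}$. Also, (3) applied in the complement of $F$ gives
$$d(x)\le(k-1)b^{k-1}\le(k-1)a^{k-2}b.$$
Therefore $\Sigma^2\le\binom k2a^{k-1}b|B|^{k-1}\Sigma$, as required. Hölder's inequality and $\binom k2\le2^k$ give (4). ∎

**Proposition 8.** Suppose that $r\ge3$ and $\alpha(G)\le r$. If $H\subseteq G$ has $n$ vertices, then some clique covers $\Omega(e(H)/n^{2-2/r})$ edges of $H$.

*Proof.* We may assume that $H$ is $(r/2)$-balanced. Let $F$ be the complement of $G$.

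Partition $V(G)$ by repeatedly removing a maximum clique. For $i\ge0$, let $V_i$ be the union of the removed cliques whose size lies in $(2^{i-1},2^i]$. Put $U_i=V_0\cup\dots\cup V_i$, so that $\omega(U_i)\le2^i$.

For $x\in V_i$, put $g(x)=2^{-i}|N_F(x)\cap U_i|$. For $j\le i$, Lemma 7 gives
$$\sum_{x\in V_i}\big(2^{-i}|N_F(x)\cap V_j|\big)^r\le\binom r22^{j-i}|V_j|^{r-1}.$$
By Hölder's inequality, $(\sum_{j\le i}z_j)^r=O(\sum_{j\le i}2^{(i-j)/2}z_j^r)$ for nonnegative $z_j$. Hence
$$\sum_xg(x)^r=O\Big(\sum_j|V_j|^{r-1}\sum_{i\ge j}2^{(j-i)/2}\Big)=O(n^{r-1}).$$
Thus only $O(n/\lambda^r)$ vertices satisfy $g(x)>\lambda n^{1-2/r}$. By (B2), for a suitable constant $\lambda\ge2$ these vertices meet at most half of the edges of $H$.

Discard those edges. Assign each remaining edge of $H$ to an end whose class $V_i$ has the larger index, breaking ties arbitrarily. Some clique $Q$ of the partition, say $Q\subseteq V_i$, is assigned at least $|Q|e(H)/(2n)$ edges.

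Put $D=\lambda2^in^{1-2/r}$. By (4), every nonempty subgraph of $F[U_i]$ has average degree at most $D$. So we can orient $F[U_i]$ with all outdegrees at most $D$.

We now sample, as in Alon [1]. Include each vertex of $U_i$ in a set $Z$ independently with probability $\pi=1/(4D)$. Then
$$K=\{x\in Q: x\text{ has no $F$-neighbour in }Z\}\ \cup\ \{y\in Z:y\text{ has no out-neighbour in }Z\}$$
is a clique of $G$.

If $xy$ is assigned to $x\in Q$, then $y\in U_i\setminus N_F(x)$ and $|N_F(x)\cap U_i|\le D$. So $K$ covers $xy$ with probability at least $\pi(1-2D\pi)=1/(8D)$. Since $|Q|>2^{i-1}$, the expected number of covered edges is at least $e(H)/(32\lambda n^{2-2/r})$. ∎

## 5. Proof of Theorem 2

The value of $q$ is the same for $t=0$ and $t=1$, so we assume $t\ge1$. Thus $r\ge\max\{3,t+1\}$ and
$$q=\max\{r/2,\ t+\theta\},\qquad \theta=\frac{r-t}{r-t+2}.$$

**Proposition 9.** If $H\subseteq G$ has $n$ vertices, then some clique covers $\Omega(e(H)/n^{2-1/q})$ edges of $H$.

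Theorem 2 follows by choosing cliques greedily, since each clique covers an $\Omega(n^{-2+1/q})$ fraction of the uncovered edges.

The plan is to find two compact sets joined by a constant fraction of the edges of $H$. If those edges lie in many triangles of $G$, we use Proposition 8. Otherwise we apply Lemma 7 to an auxiliary graph.

### 5.1. Set-up

Suppose that Proposition 9 is false. Then there is a sequence of pairs $(G,H)$ such that $H$ is $q$-balanced, $V(G)=V(H)$,
$$e(H)=pn^2=Mn^{2-1/q},$$
and every clique covers $o(M)$ edges of $H$. In particular, $1\le m=o(M)$ and $n=(M/p)^q\to\infty$. Asymptotic notation now refers to this sequence, and we pass to subsequences freely.

Since $q>t$, we have $p^tn\ge M^q$. We claim that there is an integer $h$ with
$$t+1\le h\le r,\qquad m^{t-1}=o(p^hn),\qquad p^tn\ge M^{r-h}.\tag{5}$$

*Suppose that $r\ge2t+2$.* Then $q=r/2$. Take $h=\lceil r/2\rceil$ if $pM\ge1$, and $h=\lfloor r/2\rfloor$ otherwise. Then
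$$p^tn\ge p^hn=(pM)^{h-r/2}M^{r-h}\ge M^{r-h}\ge M^{t+1}.$$

*Suppose that $r\le2t+1$.* Then $q=t+\theta$. Take $h=t+1$, so that $r-h\le q$. By Lemma 5,
$$p^{-\theta}M^{t+\theta}=p^tn=o(M^r).$$
Since $r-t-\theta=\theta(1+\theta)/(1-\theta)$, this says that $p^{1-\theta}M^{1+\theta}\to\infty$. The last expression equals $p^{t+1}n/M^{t-1}$.

This proves (5), and we may assume that $h$ is constant. Put
$$u=\max\{q,r-h\},\qquad L=(mM)^{u/2},\qquad \eta=m/L^{2/r}.$$
Then $m^u=o(L)$, $L=o(p^tn)$ and $1/L\le\eta=o(1)$.

### 5.2. Blobs

A **blob** is a compact set $D$ with $\omega(D)\le m$ and $|D|\ge L$. We record two facts.

- **(F1)** A subset of a blob $D$ of size $\Omega(|D|)$ contains stable sets of sizes $t$ and $s-h$.
- **(F2)** If $D,D'$ are blobs and $S$ is compact, then at most $3\eta|D||D'|$ pairs in $(D\cap S)\times(D'\cap S)$ miss each other.

Fact (F1) follows from (3) and $m^u=o(L)$. For (F2), apply (4) with $k=r$ and $a=m$ to the complement of $G[S]$, and add the at most $|D||D'|/L$ diagonal pairs.

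For blobs $D$ and $D'$, write $D\sim D'$ if some compact set contains at least half of each.

**Claim 1.** If $D\sim D'$, then only $O(\eta)|D||D'|$ pairs in $D\times D'$ miss each other. Moreover, $\sim$ is an equivalence relation.

*Proof.* Let $S$ be a compact set containing at least a third of $D$. Apply (F2) to $(D,D,D)$ and to $(D,D',S)$. By Markov's inequality, at least half of the vertices of $D\cap S$ miss only $O(\eta)|D|$ vertices of $D$ and only $O(\eta)|D'|$ vertices of $D'\cap S$.

By (F1), there is a stable $t$-set $X$ among these vertices. The compact set $N_G(X)$ contains all but $O(\eta)|D|$ vertices of $D$, and all but $O(\eta)|D'|$ vertices of $D'\cap S$.

Apply this operation to a set witnessing $D\sim D'$. Then apply it to the resulting set, with $D$ and $D'$ exchanged. We obtain a compact set containing all but an $O(\eta)$ fraction of each blob. Now (F2) gives the first assertion.

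Reflexivity and symmetry are clear. Suppose that $D\sim D'\sim D''$. By the first assertion and (F1), there is a stable $t$-set $X\subseteq D'$ whose vertices miss only an $O(\eta)$ fraction of each of $D$ and $D''$. Then $N_G(X)$ witnesses $D\sim D''$. ∎

Fix a representative of each equivalence class, and let $R(D)$ be the representative of $D$. The *core* $D^\circ$ consists of the vertices of $D$ that miss at most $|D|/(4t)$ vertices of $D$ and at most $|R(D)|/(4t)$ vertices of $R(D)$. A set that is not a blob has empty core.

By Claim 1, every blob satisfies $|D\setminus D^\circ|=O(\eta)|D|$. Also,
$$\text{if $D^\circ\cap D'^\circ$ contains a stable $t$-set $X$, then $D\sim D'$,}\tag{6}$$
because $N_G(X)$ is a witness.

**Claim 2.** Let $k_0=8hs$, and let $R$ be a blob. The vertices with at least $|R|/(4h)$ neighbours in $R$ include no stable set of size $k_0$.

*Proof.* There would be at least $2s|R|$ adjacent pairs between such a stable set and $R$. As in Lemma 4(b), some $s$ of its vertices would have $\Omega(|R|)$ common neighbours in $R$. Then (F1) gives an induced $K_{s,t}$. ∎

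### 5.3. Random stars

Call a subgraph of $H$ **large** if it has $\Omega(e(H))$ edges. Let $H'$ be a large bipartite subgraph with sides $A$ and $B$. Put
$$d=\lceil e(H')/(2n)\rceil=\Omega(pn),$$
and note that $d\to\infty$. Let $A_0$ be the set of vertices in $A$ of $H'$-degree at least $d$. They meet at least half of the edges of $H'$, so $|A_0|=\Omega(n)$ by (B2). For each $x\in A_0$, fix a set $\Gamma(x)\subseteq N_{H'}(x)$ of size $d$.

Let $\ell=k_0+h$. Choose $x\in A_0$ uniformly, and then choose $y_1,\dots,y_\ell\in\Gamma(x)$ independently and uniformly. For nonempty $T\subseteq[\ell]$, put
$$W_T=\{x'\in A_0:\ y_i\in\Gamma(x')\text{ for all }i\in T\}.$$
Then $\omega(W_T)\le m$. Conditional on $(y_i)_{i\in T}$, the vertex $x$ is uniform in $W_T$. If a set $E\subseteq W_T$ is determined by $(y_i)_{i\in T}$, then counting outcomes gives
$$\Pr(x\in E\text{ and }|E|\le z)\le\frac{z\,n^{|T|}}{|A_0|d^{|T|}}=O\Big(\frac z{p^{|T|}n}\Big).\tag{7}$$
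Below, "whp" means with probability $1-o(1)$.

**Claim 3.** Let $1\le j\le t$. Suppose that whp $W_T$ is compact for every $j$-set $T\subseteq[\ell]$. Then whp:

(a) these sets $W_T$ are pairwise equivalent blobs, and $x$ lies in all their cores;

(b) for every $h$-set $J\subseteq[\ell]$, the set $E_J=\bigcap_{T\subseteq J,\,|T|=j}W_T^\circ$ contains a stable $t$-set.

*Proof.* Since $L=o(p^jn)$, (7) shows that whp each of these $W_T$ is a blob. By conditional uniformity, whp $x$ lies in each core.

So whp $x\in E_J$. The set $E_J\subseteq W_J$ is determined by $(y_i)_{i\in J}$. By (5) and (7), whp $|E_J|>tm^{t-1}$. Now (3) gives (b).

Since $h\ge j+1$, any two $j$-sets differing in one element lie in a common $h$-set. Their blobs are equivalent by (b) and (6). Transitivity gives (a). ∎

**Claim 4.** The graph $H'$ has a large subgraph in which the neighbourhood of every vertex of $A$ is compact.

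*Proof.* After passing to a subsequence, the average of $e_G(\Gamma(x))/d^2$ over $x\in A_0$ is either $\Omega(1)$ or $o(1)$. In the first case, Lemma 4(b) gives compact subsets of $\Gamma(x)$ of size $\Omega(d)$ for $\Omega(n)$ vertices $x$, as required.

We show that the second case is impossible. In that case, whp $(y_1,\dots,y_\ell)$ is stable, so Claim 3 applies with $j=t$. Fix a stable outcome satisfying (a) and (b). Let $R$ be the common representative of the blobs $W_T$.

By Claim 2, there is an $h$-set $J\subseteq[\ell]$ such that each $y_i$ with $i\in J$ has fewer than $|R|/(4h)$ neighbours in $R$. Put $Y=\{y_i:i\in J\}$, and take a stable $t$-set $X\subseteq E_J$. Then $Y\subseteq N_G(X)$, and each vertex of $X$ misses at most $|R|/(4t)$ vertices of $R$.

Thus at least $|R|/2-h$ vertices of $R\setminus Y$ lie in $N_G(X)$ and have no neighbour in $Y$. By (F1), they include a stable set of size $s-h$. Together with $Y$, this is a stable $s$-set in $N_G(X)$, a contradiction. ∎

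**Claim 5.** Suppose that $N_{H'}(y)$ is compact for every $y\in B$. Then some compact subset of $A$ meets $\Omega(e(H))$ edges of $H'$.

*Proof.* For $y\in B$, let $W(y)=\{x\in A_0:y\in\Gamma(x)\}$. If $W(y)$ is a blob, label $y$ by its representative. Label each $x\in A_0$ by a most frequent label in $\Gamma(x)$, if there is one.

By Claim 3 with $j=1$, whp $y_1$ and $y_2$ have the same label and $x\in W(y_1)^\circ$. Given $x$, the probability that $y_1$ and $y_2$ have the same label is at most the probability that $y_1$ has the label of $x$. Hence $\Omega(e(H))$ edges $xy$ of $H'$ have equally labelled ends and satisfy $x\in W(y)^\circ$.

By (B3), for a small constant $\gamma>0$, at most half of these edges lie in label classes of size at most $\gamma n$. There are at most $1/\gamma$ other classes. So $\Omega(e(H))$ of these edges have a single label $R$.

Each of their ends in $A$ has at least $3|R|/4$ neighbours in $R$, by the definition of the core. By Claim 2 and Lemma 4(a), these ends are covered by $O(1)$ compact subsets of $A$. One of those subsets is as required. ∎

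Start with a largest bipartite subgraph of $H$. Apply Claim 4 to one side, and then Claim 5 to make the other side compact. Repeat with the sides exchanged. We obtain
$$\text{a large bipartite subgraph $H'\subseteq H$ whose sides $A$ and $B$ are both compact.}\tag{8}$$

### 5.4. Completing the proof

**Claim 6.** For each fixed $\gamma\in(0,1)$, only $o(e(H))$ edges $xy$ of $H$ satisfy $|N_G(\{x,y\})|\ge\gamma n$.

*Proof.* Suppose that the set $E$ of such edges has size $\Omega(e(H))$. We use dependent random choice (see [7]). Put
$$\xi=\frac1{2q},\qquad k=\Big\lfloor\frac{\xi\log n}{\log(1/\gamma)}\Big\rfloor,\qquad\beta=\gamma^{2t/\xi}.$$
For large $n$ we have $n^{-\xi}\le\gamma^k\le n^{-\xi/2}$, and so $\beta^k\le n^{-t}$.

Choose $k$ edges of $E$ independently and uniformly, and let $U_0$ be the common neighbourhood in $G$ of all their ends. By convexity, $\mathbb E|U_0|\ge\gamma^kn\ge n^{1-\xi}$.

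Call a $t$-set $X$ *bad* if $N_G(X)$ contains fewer than $\beta|E|$ edges of $E$. The expected number of bad subsets of $U_0$ is at most $n^t\beta^k\le1$. Deleting a vertex from each, we obtain for some outcome a set $U$ with $|U|\ge n^{1-\xi}-1$ and no bad subset.

For any clique $Q$, (B1) gives a vertex with at least $p|Q|$ $H$-neighbours in $Q$. Hence $\omega(G)\le m/p\le n^{1/q}$. Since $(t-1)/q<1-\xi$, (3) gives a stable $t$-set $X\subseteq U$.

The compact set $N_G(X)$ contains $\Omega(e(H))$ edges of $H$. By Proposition 8, some clique covers $\Omega(e(H)/n^{2-2/r})=\Omega(M)$ of them, a contradiction. ∎

Put $k=\max\{r,2t\}$ and $\zeta=1/(4k+4)$. Note that $k\le2q$. Call a nonempty set $P$ *robust* if every subset of size at least $\zeta|P|$ has stability number $\alpha(P)$. A vertex of a robust set $P$ misses at most $\zeta|P|+1$ vertices of $P$, because the other vertices it misses have stability number less than $\alpha(P)$.

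Every nonempty compact set $Z$ has a robust subset of size at least $\zeta^r|Z|$. To find one, pass to a subset witnessing non-robustness for as long as possible; each step lowers the stability number.

Take $H'$, $A$ and $B$ from (8). For any fixed $\gamma>0$, we can therefore partition all but $\gamma n$ vertices of each side into $O(1)$ robust sets of size $\Omega(n)$. Choose $\gamma$ small, and use (B2) and the pigeonhole principle. We may then assume that $A$ and $B$ are themselves robust and of size $\Omega(n)$, with $H'$ still large.

By Claim 6, we may also delete edges so that the ends of each edge of $H'$ have at most $\zeta\min\{|A|,|B|\}$ common neighbours in $G$, again keeping $H'$ large.

Define a graph $F$ on $A\cup B$ as follows. Inside $A$ and inside $B$, it is the complement of $G$. Between $A$ and $B$, it equals $H'$.

**Claim 7.** The graph $F$ has no $K_{k+1}$.

*Proof.* Suppose that $S_A\cup S_B$ is a clique of $F$ of size $k+1$, with $S_A\subseteq A$ and $S_B\subseteq B$. Both parts are stable in $G$. By symmetry, assume $|S_A|\ge|S_B|$. Since $k\ge 2t$, we can choose a $t$-set $X\subseteq S_A$.

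Each vertex of $X$ misses at most $\zeta|A|+1$ vertices of $A$. Each $y\in S_B$ is $H'$-adjacent to a vertex of $X$, and so has at most $2\zeta|A|+1$ neighbours in $A$. Since $t+|S_B|\le k+1$, at least
$$|A|-(k+1)(2\zeta|A|+1)\ge\zeta|A|$$
vertices of $A$ lie in $N_G(X)$ and have no neighbour in $S_B$.

By robustness, these vertices include a stable set of size $\alpha(A)\ge|S_A|$. Its union with $S_B$ is a stable subset of $N_G(X)$ of size at least $k+1\ge s$. This is a contradiction. ∎

For $y\in B$, a stable set of $F$ inside $N_F(y)\cap A$ is a clique of $G$ inside $N_H(y)$, so it has size at most $m$. The same holds with the sides exchanged. By Claim 7 and (4),
$$e(H')=e_F(A,B)\le2m\,n^{2-2/k}\le2m\,n^{2-1/q}=o(e(H)).$$
This contradicts the fact that $H'$ is large. Proposition 9 and Theorem 2 follow. ∎
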